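\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\myparagraph}[1]{\par\smallskip\noindent\textbf{#1.}}
\newcommand{\tra}{\mathcal{T}}
\newcommand{\rel}{\mathcal{R}}
\newcommand{\Aend}{A_{\vdash\dashv}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\rev}{^{\mathsf{R}}}

\title{On Reversible Uniformization: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dartois, Fournier, Jecker and Lhote proved that every non-deterministic two-way transducer is uniformized by a reversible one of single exponential size. We give a short, self-contained proof of this theorem. Instead of selecting an accepting run, we delete transitions from left to right as long as some accepting run survives. What remains is a simple path, which can be followed reversibly. To perform the deletions reversibly as well, we describe reversible machines by undirected matchings. In this form, the tree-outline construction has three rules and is verified by a connectivity argument. For a transducer with $n$ states, we obtain at most $32n\cdot 2^{(n+1)^2}$ states.
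\end{abstract}

\section{Introduction}

\myparagraph{Transducers and reversibility}
A two-way transducer is a finite automaton that moves in both directions over its input and writes a word at each step. It is \emph{reversible} if each step can be both performed and undone deterministically. Such machines are attractive because they compose with polynomially many states~\cite{DFJL17}.

\myparagraph{Uniformization}
A non-deterministic transducer may offer several outputs for one input. To \emph{uniformize} it is to choose one of them for every input of its domain. The main theorem of Dartois, Fournier, Jecker and Lhote~\cite{DFJL17} says that a reversible transducer with exponentially many states can make this choice.

Their proof has two difficult parts. The first orders the accepting runs by their crossing sequences, and rebuilds the least run from left to right. The second makes one-way transducers reversible. It uses a reduction to weakly branching machines, twelve families of transitions, and inductions comparing the lengths of branches. A general composition theorem then assembles the pieces.

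\myparagraph{Pruning and wirings}
We replace the first part by a one-line rule: at each position in turn, keep a minimal set of transitions that preserves acceptance. The rule only asks whether an accepting run exists, so runs never have to be compared or matched up. Minimality alone forces the remaining transitions to form a simple path.

For the second part we forget the direction of time. Each letter becomes a matching, and a computation becomes a path in a graph of degree at most two. Reversibility then holds by construction, and correctness follows from the fact that a path has only two ends. The one instance of composition that we need amounts to replacing edges by matchings.

\myparagraph{Related work}
Uniformization by deterministic two-way transducers was obtained by de Souza~\cite{DS13}, using a construction of Hopcroft and Ullman~\cite{HU67}. We keep the plan of~\cite{DFJL17}: one pass from the right, one pass from the left, and a machine that follows the result. Two-pass decompositions and lexicographic choices are classical for rational relations~\cite{EM65,Eil74}, and the information carried by our passes is Shepherdson's~\cite{She59}. Greedy deletion is a standard way to find a minimal subgraph, but we know of no earlier use of it for this theorem.

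Touring a tree of configurations goes back to Sipser~\cite{Sip80}, and was used for reversible simulation in~\cite{KW97,LMT00}. The idea of two synchronized heads on opposite sides of the tree is due to~\cite{DFJL17}. Dartois, Gastin, Germerie Guizouarn, Govind and Krishna~\cite{DGGGK24} adapted it to deterministic one-way machines with arbitrary merging. They use it to make \emph{deterministic} two-way transducers reversible, on infinite words.

Section~\ref{sec:outline} is an undirected form of this last outline construction, combined with a special case of the composition of~\cite{DFJL17}. There our contribution is the formulation and the short verification, which borrows the degree argument of the mountain climbing problem~\cite{GPY89}. The matchings are (partial) Brauer diagrams~\cite{Bra37}, which also represent two-way automata in~\cite{OAI26}. No result of these papers is assumed below.

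\myparagraph{Organization of the paper}
Section~\ref{sec:prelim} defines the machines. Section~\ref{sec:results} derives the theorem from one lemma on one-way machines, and Section~\ref{sec:outline} proves that lemma. Section~\ref{sec:concl} discusses the size of the construction.

\section{Transducers and wirings}\label{sec:prelim}

Alphabets are finite, $\varepsilon$ is the empty word, and $w\rev$ is the mirror of $w$. We write $\Aend$ for $A$ extended with the endmarkers $\vdash$ and $\dashv$.

\myparagraph{Tiles}
A \emph{tile} over a finite set $P$ is a graph, directed or not, on two copies of $P$: the \emph{left ports} and the \emph{right ports}. \emph{Gluing} $k$ tiles gives a multigraph on $P\times\{0,\dots,k\}$. The vertex $(p,i)$ lies on \emph{level} $i$. The $i$-th tile, called \emph{cell} $i$, has its left ports on level $i-1$ and its right ports on level $i$.

\myparagraph{Transducers}
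We use the model of~\cite{DFJL17}. A \emph{two-way transducer} is a tuple $\tra=(A,B,Q,q_I,q_F,\Delta,\mu)$. The finite set $Q$ is split into forward states $Q^+$ and backward states $Q^-$, with $q_I,q_F\in Q^+$. The transitions are $\Delta\subseteq Q\times\Aend\times Q$, and $\mu:\Delta\to B^*$ gives their outputs.

The head sits between two letters, and looks right in a forward state and left in a backward state. Accordingly, we draw a transition $(p,a,q)$ as an arc of a tile over $Q$:
\begin{itemize}
\item its tail is the left port $p$ if $p\in Q^+$, and the right port $p$ if $p\in Q^-$;
\item its head is the right port $q$ if $q\in Q^+$, and the left port $q$ if $q\in Q^-$.
\end{itemize}
In particular, no port is both a tail and a head. Every element of $\Gamma=2^\Delta$ is now a directed tile. For $x\in\Gamma^*$, let $G[x]$ be the graph obtained by gluing the letters of $x$.

Let $\Delta_a$ be the set of transitions reading $a$. If ${\vdash}u{\dashv}=a_1\cdots a_k$, then $G[\Delta_{a_1}\cdots\Delta_{a_k}]$ is the configuration graph of $\tra$ on $u$. An \emph{accepting run} is a directed walk in it from $(q_I,0)$ to $(q_F,k)$. The relation $\rel_\tra$ consists of the pairs $(u,\mu(\rho))$, where $\rho$ is an accepting run on $u$ and $\mu(\rho)$ concatenates the outputs along $\rho$.

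The transducer is \emph{reversible} if, for all $a$ and $q$, at most one transition reading $a$ leaves $q$ and at most one enters $q$. A convention of~\cite{DFJL17} forbids leaving a forward state other than $q_I$ on $\vdash$, and entering a forward state other than $q_F$ on $\dashv$. No accepting run uses such transitions, so they can always be deleted.

\myparagraph{Wirings}
A \emph{wiring} $W$ over an alphabet $C$ consists of a finite set $P$, two elements $p_I,p_F\in P$, and an undirected tile $W_a$ over $P$ for each $a\in C$. Each $W_a$ must be a \emph{matching}: it has no loops, and its edges are pairwise disjoint. Edges are labeled by words of $B^*$. The \emph{size} of $W$ is $|P|$.

For $w=a_1\cdots a_k$ with $k\ge1$, let $W[w]$ be obtained by gluing $W_{a_1},\dots,W_{a_k}$. Its vertices have degree at most two, and at most one on levels $0$ and $k$. Hence the component of $(p_I,0)$ is a path starting at that vertex. If it ends at $(p_F,k)$, then $W(w)$ is the concatenation of the labels met along it. Otherwise $W(w)$ is undefined. An equation between such values means that both are undefined, or both are defined and equal.

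\myparagraph{Mealy machines}
A \emph{Mealy machine} $M$ from $C$ to $C'$ has a finite set $S$ of states, two states $s_I,s_F\in S$, and partial maps $\delta:S\times C\to S$ and $\lambda:S\times C\to C'$ with the same domain. For $k\ge1$, we set $M(a_1\cdots a_k)=b_1\cdots b_k$ if there are states $s_0=s_I,s_1,\dots,s_k=s_F$ with
\[
s_i=\delta(s_{i-1},a_i),\qquad b_i=\lambda(s_{i-1},a_i)\qquad(1\le i\le k),
\]
and if $s_I$ is the only state with a transition on $a_1$. The last condition plays the role of the endmarker convention. Running $M$ from right to left defines $\overleftarrow{M}(w)=M(w\rev)\rev$.

\section{Results on wirings and reversible transducers}\label{sec:results}

\subsection{From wirings to reversible transducers}

It is enough to build wirings, since orienting the edges in both ways gives a reversible machine.

\begin{lemma}\label{lem:orient}
From a wiring $W$ of size $d$ over $\Aend$, one can construct a reversible transducer with $2d$ states that realizes the partial function $u\mapsto W({\vdash}u{\dashv})$.
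\end{lemma}

\begin{proof}
Take a forward state $p^+$ and a backward state $p^-$ for each $p\in P$, with $p_I^+$ initial and $p_F^+$ final. Each of the two orientations of an edge of $W_a$, say from a port $p$ to a port $q$, gives a transition that reads $a$ and outputs the label of the edge. It leaves $p^+$ if $p$ is a left port, and $p^-$ otherwise. It enters $q^+$ if $q$ is a right port, and $q^-$ otherwise.

A port lies on at most one edge of $W_a$, so the transducer is reversible. A run that enters a vertex through one cell can only leave it through the other. Hence the run from $(p_I^+,0)$ follows the path from $(p_I,0)$ and outputs its labels. It accepts exactly when that path ends at $(p_F,k)$.
\end{proof}

\subsection{One-way machines}

A wiring can absorb a Mealy machine that preprocesses its input. The following lemma is proved in Section~\ref{sec:outline}.

\begin{lemma}\label{lem:mealy}
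Let $M$ be a Mealy machine from $C$ to $C'$ with $m$ states, and let $V$ be a wiring of size $d$ over $C'$. One can construct a wiring $W$ of size $4m^2d$ over $C$ such that $W(w)=V(M(w))$ whenever $M(w)$ is defined.
\end{lemma}

\begin{corollary}\label{cor:mirror}
Lemma~\ref{lem:mealy} also holds with $\overleftarrow{M}(w)$ in place of $M(w)$.
\end{corollary}

\begin{proof}
For a wiring $X$, define $X\rev$ by exchanging left and right ports, exchanging $p_I$ and $p_F$, and mirroring every label. Reading a path from its other end shows that $X\rev(w\rev)=X(w)\rev$. Let $W$ be given by Lemma~\ref{lem:mealy} for $M$ and $V\rev$. Then $W\rev(w)=W(w\rev)\rev=V\rev(M(w\rev))\rev=V(\overleftarrow{M}(w))$.
\end{proof}

\subsection{Two-way transducers}

We can now prove the uniformization theorem.

\begin{theorem}\label{thm:main}
From a two-way transducer $\tra$ with $n$ states, one can effectively construct a reversible transducer $\tra'$ with at most $32n\cdot2^{(n+1)^2}$ states such that $\rel_{\tra'}\subseteq\rel_\tra$ and the two relations have the same domain.
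\end{theorem}

\begin{proof}
Let $K$ be the set of words $x\in\Gamma^*$ such that $G[x]$ has a directed path from $(q_I,0)$ to $(q_F,|x|)$. Fix a linear order on $\Gamma$ in which every set comes after its proper subsets. For an input $u$, write ${\vdash}u{\dashv}=a_1\cdots a_k$ and $c_i=\Delta_{a_i}$. For $i=1,\dots,k$ in turn, let
\begin{equation}\label{eq:prune}
b_i=\text{the first } b\subseteq c_i \text{ such that } b_1\cdots b_{i-1}\,b\,c_{i+1}\cdots c_k\in K,
\end{equation}
with $b_i=\varnothing$ if there is no such $b$.

\myparagraph{Following the pruned word}
Let $V$ be the following wiring over $\Gamma$, with set $Q$ and distinguished elements $q_I,q_F$. If the arcs of $b$ are pairwise disjoint, then $V_b$ consists of these arcs, unoriented and labeled by $\mu$. Otherwise $V_b$ has no edges. We show that $u\mapsto V(b_1\cdots b_k)$ uniformizes $\rel_\tra$.

If $\tra$ has no accepting run on $u$, then no $b$ satisfies~\eqref{eq:prune} for $i=1$. So $b_1=\varnothing$, and $V(b_1\cdots b_k)$ is undefined.

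Otherwise, by induction on $i$, the set $c_i$ is always a candidate in~\eqref{eq:prune}, and $b_1\cdots b_k\in K$. Take a simple path $\rho$ witnessing this. It is an accepting run of $\tra$ on $u$. The transitions that $\rho$ uses in cell $i$ form a subset of $b_i$. This subset is itself a candidate in~\eqref{eq:prune}, as $\rho$ shows, so it equals $b_i$. Thus \emph{every arc of $G[b_1\cdots b_k]$ lies on $\rho$}. Since $\rho$ is simple and no port is both a tail and a head, the arcs of each $b_i$ are pairwise disjoint. Hence $V(b_1\cdots b_k)=\mu(\rho)$.

\myparagraph{Computing the pruned word}
We summarize prefixes and suffixes as in~\cite{She59}. For $x,y\in\Gamma^*$, define relations
\[
\ell(x)\subseteq(Q^-\cup\{\mathsf{in}\})\times Q^+,\qquad
r(y)\subseteq Q^+\times(Q^-\cup\{\mathsf{out}\}).
\]
The relation $\ell(x)$ is reachability in $G[x]$, where a state $q$ stands for $(q,|x|)$ and $\mathsf{in}$ for $(q_I,0)$. The relation $r(y)$ is reachability in $G[y]$, where $q$ stands for $(q,0)$ and $\mathsf{out}$ for $(q_F,|y|)$. Empty paths are allowed. Each of $\ell$ and $r$ takes at most
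\[
N=2^{|Q^+|(|Q^-|+1)}\le 2^{(n+1)^2/4}
\]
values. Cutting a path of $G[xy]$ at its visits to level $|x|$ gives pieces that lie alternately in $G[x]$ and $G[y]$. Hence $xy\in K$ if and only if $\ell(x)\cup r(y)$ contains a path from $\mathsf{in}$ to $\mathsf{out}$. For $c\in\Gamma$, the same cutting computes $\ell(xc)$ from $\ell(x)$ and $c$, and $r(cy)$ from $c$ and $r(y)$.

The following two Mealy machines are therefore well defined and computable.
\begin{itemize}
\item $M_1$ is run from right to left and starts in $r(\varepsilon)$. In state $r(y)$, on the letter $a$, it outputs $(a,r(y))$ and moves to $r(\Delta_a y)$.
\item $M_2$ is run from left to right and starts in $\ell(\varepsilon)$. In state $\ell(x)$, on the letter $(a,r(y))$, it outputs the first $b\subseteq\Delta_a$ with $xby\in K$, or $b=\varnothing$ if there is none, and moves to $\ell(xb)$.
\end{itemize}
To fit our definition, we let the initial state of each machine be its final state too. On the endmarker that it reads first, we keep only the transitions leaving this state. On the endmarker that it reads last, we redirect all transitions to this state. (For $M_2$, the endmarker is the first component of the letter.) No output is affected, so
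\[
M_2\bigl(\overleftarrow{M_1}({\vdash}u{\dashv})\bigr)=b_1\cdots b_k\qquad\text{for every }u\in A^*.
\]

Apply Lemma~\ref{lem:mealy} to $M_2$ and $V$, then Corollary~\ref{cor:mirror} to $M_1$ and the resulting wiring. We get a wiring of size at most $(4N^2)^2n$ that maps ${\vdash}u{\dashv}$ to $V(b_1\cdots b_k)$. Lemma~\ref{lem:orient} turns it into a reversible transducer with at most $32nN^4\le 32n\cdot2^{(n+1)^2}$ states.
\end{proof}

A function is its own only uniformization, which gives the following.

\begin{corollary}
Every two-way transducer that realizes a partial function, and in particular every deterministic one, is equivalent to a reversible transducer of single exponential size.
\end{corollary}

\section{The outline construction with matchings}\label{sec:outline}

This section proves Lemma~\ref{lem:mealy}. The runs of $M$ from all states and positions form a forest. Two walkers follow the two sides of the tree that contains the initial run, staying on the same level. We show that they face each other across a state exactly when they first reach a level, and that this state is the one $M$ is in. At these moments we insert the tiles of $V$.

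The tiles built below depend only on $M$, $V$ and one letter. To analyze them, we fix a word $w=a_1\cdots a_k$ with $M(w)=b_1\cdots b_k$ and run $s_0,\dots,s_k$.

\myparagraph{The outline}
Give each state $s$ two \emph{sides} $s\up$ and $s\dn$. For $a\in C$, we define a tile $O_a$ over the $2m$ sides. For each state $s$, let $p_1,\dots,p_h$, with $h\ge0$, be the states $p$ such that $\delta(p,a)=s$, in any fixed order. Form the list
\begin{equation}\label{eq:list}
s\up,\ \ p_1\up,\ p_1\dn,\ \dots,\ p_h\up,\ p_h\dn,\ \ s\dn,
\end{equation}
whose two outer entries are right ports and whose other entries are left ports. Join the first entry to the second, the third to the fourth, and so on. Finally, join the left ports $p\up$ and $p\dn$ whenever $p$ has no transition on $a$. Every port lies on exactly one edge, so $O_a$ is a perfect matching. Figure~\ref{fig:outline} gives an example.

\begin{figure}[ht]
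\centering
\begin{tikzpicture}[x=2.6cm,y=0.6cm]
\node at (-0.2,3) {$p\up$};
\node at (-0.2,2) {$p\dn$};
\node at (-0.2,1) {$q\up$};
\node at (-0.2,0) {$q\dn$};
\node at (0.5,3.6) {$a_1$};
\node at (1.5,3.6) {$a_2$};
\draw[thick] (0,3)--(2,3);
\draw[thick,dashed] (0,2)--(1,2) to[out=0,in=0,looseness=2] (1,1)
   to[out=180,in=180,looseness=2] (1,0)--(2,2);
\draw[gray] (0,1) to[out=0,in=0,looseness=2] (0,0);
\draw[gray] (2,1) to[out=180,in=180,looseness=2] (2,0);
\foreach \x in {0,1,2} \foreach \y in {0,1,2,3} \fill (\x,\y) circle (1.5pt);
\end{tikzpicture}
\caption{The graph $O[a_1a_2]$ when $s_I=s_F=p$ and the only transitions are $\delta(p,a_1)=\delta(p,a_2)=\delta(q,a_2)=p$. The path $U_2$ is solid and $L_2$ is dashed.}
\label{fig:outline}
\end{figure}

\begin{claim}\label{cl:outline}
For $1\le i\le k$, the graph $O[a_1\cdots a_i]$ has the following properties.
\begin{enumerate}
\item[(a)] $(s_0\up,0)$ is connected to $(s_i\up,i)$, and $(s_0\dn,0)$ is connected to $(s_i\dn,i)$.
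\item[(b)] For every $s\ne s_i$, the vertices $(s\up,i)$ and $(s\dn,i)$ are connected.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $i$, noting that (a) is trivial for $i=0$. Consider the list~\eqref{eq:list} of a state $s$ in cell $i$. Two consecutive entries are either joined by an edge, or are the two sides of some $p_j$ on level $i-1$. In the second case they are connected by (b), unless $p_j=s_{i-1}$. This causes no problem for $i=1$, because only $s_0$ has a transition on $a_1$.

If $s\neq s_i$, then no $p_j$ equals $s_{i-1}$, so the whole list is connected. This gives (b). If $s=s_i$, the list connects $s_i\up$ to $s_{i-1}\up$ and $s_{i-1}\dn$ to $s_i\dn$. This gives (a).
\end{proof}

In $O[a_1\cdots a_i]$, vertices on levels $0$ and $i$ have degree one and all others have degree two. By (a), the components of $(s_0\up,0)$ and $(s_0\dn,0)$ are therefore two disjoint paths $U_i$ and $L_i$. They end at $(s_i\up,i)$ and $(s_i\dn,i)$, and \emph{contain no other vertex of level $0$ or $i$}.

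\myparagraph{The two walkers}
Call an edge of $O_a$ a \emph{turn} if it joins two left ports or two right ports. We define a tile $H_a$ over the $4m^2$ pairs of sides. A port of $H_a$ is a pair $(x,y)$ of ports of $O_a$, both left or both right. Let $x'$ and $y'$ be their partners in $O_a$. We join $(x,y)$ to
\[
\begin{cases}
(x',y) & \text{if $xx'$ is a turn,}\\
(x,y') & \text{if $xx'$ is not a turn and $yy'$ is a turn,}\\
(x',y') & \text{if neither is a turn.}
\end{cases}
\]
The new pair falls under the same case and is sent back to $(x,y)$. So $H_a$ is a perfect matching.

For each transition $\delta(s,a)$, we \emph{mark} the edge of $H_a$ at the left port $(s\up,s\dn)$ with the letter $\lambda(s,a)$, and call this port its \emph{tail}. No edge is marked twice, since an edge between two left ports changes only one coordinate.

In $H[w]$, let $v_i=((s_i\up,s_i\dn),i)$ for $0\le i\le k$. For $i\ge1$, let $e_i$ be the edge of cell $i$ at $v_{i-1}$. It has tail $v_{i-1}$ and mark $b_i$.

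\begin{claim}\label{cl:walkers}
The component of $v_0$ in $H[w]$ is a path $\pi$ from $v_0$ to $v_k$. Its marked edges are exactly $e_1,\dots,e_k$, in this order, and each is traversed starting from its tail.
\end{claim}

\begin{proof}
As the tiles are perfect matchings, the component is a path $\pi$ from $v_0$ to another vertex of level $0$ or $k$. At each step, each coordinate stays put or follows an edge of $O[w]$ in the same cell. So the first coordinate remains on $U_k$ and the second on $L_k$. Therefore $v_0$ and $v_k$ are the only possible vertices of $\pi$ on levels $0$ and $k$, and $\pi$ ends at $v_k$.

Let $1\le i<k$. Until it first reaches level $i$, the path $\pi$ uses only cells $1,\dots,i$, so its coordinates remain on $U_i$ and $L_i$. Its first vertex on level $i$ is thus $v_i$. It enters $v_i$ through cell $i$ and leaves it through $e_{i+1}$. As $\pi$ begins with $e_1$, it traverses $e_1,\dots,e_k$ in this order, each from its tail.

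Conversely, let $((s\up,s\dn),i)$ be the tail of a marked edge of $\pi$. If $i=0$, this vertex is $v_0$. If $i\ge1$, then $(s\up,i)\in U_k$ and $(s\dn,i)\in L_k$ are not connected, so $s=s_i$ by Claim~\ref{cl:outline}(b). In both cases the edge is $e_{i+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mealy}]
Let $P$ be the set underlying $V$, with distinguished elements $p_I,p_F$. We obtain $W_a$ from $H_a$ by replacing each port $\xi$ with the ports $(\xi,p)$ for $p\in P$, and each edge as follows.
\begin{itemize}
\item An unmarked edge $\xi\eta$ becomes a \emph{bundle} of edges labeled $\varepsilon$, joining $(\xi,p)$ to $(\eta,p)$ for each $p\in P$.
\item An edge $\xi\eta$ with tail $\xi$ and mark $b$ becomes a copy of $V_b$, with its left ports on $\{\xi\}\times P$ and its right ports on $\{\eta\}\times P$.
\end{itemize}
Since $H_a$ and all the $V_b$ are matchings, so is $W_a$. With distinguished elements $((s_I\up,s_I\dn),p_I)$ and $((s_F\up,s_F\dn),p_F)$, this defines a wiring $W$ of size $4m^2d$.

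As $\pi$ is a component of $H[w]$, no edge of $W[w]$ leaves the part that replaces $\pi$. By Claim~\ref{cl:walkers}, this part consists of $V_{b_1},\dots,V_{b_k}$, in order, linked by bundles. Contracting the bundles yields $V[b_1\cdots b_k]$, and sends $(v_0,p_I)$ to $(p_I,0)$ and $(v_k,p_F)$ to $(p_F,k)$. The contraction changes neither the existence of a path between these two vertices nor the word written along it. Hence $W(w)=V(b_1\cdots b_k)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Reversible uniformization follows from two elementary facts: a minimal set of arcs connecting two vertices is a simple path, and a path in a graph of degree at most two can be followed in either direction. The resulting bound $32n\cdot2^{(n+1)^2}$ is below the bound $36n\,(n!)^2\,2^{2(n^2+n+1)}$ computed in the arXiv version of~\cite{DFJL17}, although both are $2^{O(n^2)}$.

A reversible uniformizer is in particular a deterministic two-way automaton for the domain. By the lower bound of the recent preprint~\cite{OAI26}, $2^{\Omega(n)}$ states are thus necessary when the alphabet may grow with $n$. Our proof does not close the gap between these exponents. Nor does it address the conjecture of~\cite{DFJL17} that polynomially many states suffice when the given transducer is deterministic.

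\end{document}
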